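\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\Ss}{\mathcal{S}}

\title{Universal Slope Sets for Upward Planar Drawings:\\ A Direct Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Bekos, Di~Giacomo, Didimo, Liotta, and Montecchiani showed that a bitonic $st$-graph of maximum degree $\Delta$ can be drawn upward and planar, with at most one bend per edge and in linear time, on any prescribed set of $\Delta$ slopes that includes the horizontal one. We give a short proof in which the drawing is written down directly. The heights of the vertices form a geometric progression, and one formula gives the $x$-coordinate of a vertex from that of its last successor. The graph is not augmented, and no vertex is moved after it has been placed. The same construction yields their $2$-bend drawings of planar $st$-graphs with at most $4n-9$ bends.
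\end{abstract}

\section{Introduction}

Once edges may bend, a planar graph of maximum degree $\Delta$ can be drawn without crossings on $O(\Delta)$ slopes. Keszegh, Pach, and P\'alv\"olgyi~\cite{KPP} showed that $2\Delta$ slopes suffice with one bend per edge, and Knauer and Walczak~\cite{KW} lowered this to about $\frac32\Delta$. Angelini et al.~\cite{ABLM} reached $\Delta-1$ for $\Delta\ge4$. Their slope set is moreover \emph{universal}: it is fixed in advance and serves all planar graphs of that degree.

For upward drawings of digraphs, Di~Giacomo, Liotta, and Montecchiani~\cite{DLM} proved that with one bend per edge $\Delta$ slopes are sufficient, and sometimes necessary, for series-parallel digraphs. Bekos et al.~\cite{BDDLM} then treated the bitonic $st$-graphs of Gronemann~\cite{Gro}. Their main theorem says that any $\Delta$ slopes, one of them horizontal, are universal for $1$-bend upward planar drawings of these graphs, and that the drawing can be found in linear time.

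Their proof adapts the technique of~\cite{ABLM}, a variant of the shift method~\cite{FPP}. It augments the graph to a triangulation with a canonical ordering and adds auxiliary slopes for the new edges. It then inserts the vertices from bottom to top, maintaining five invariants and repeatedly stretching the partial drawing to make room. A separate two-phase implementation reduces the running time from quadratic to linear. Stretching also underlies the recent polynomial-area $1$-bend drawings of undirected graphs in~\cite{BKKP}. We know of no earlier proof of the theorem that avoids it.

\smallskip\noindent{\bf Contribution.} We prove the theorem of Bekos et al., including its time bound, without any of these steps (Section~\ref{sec:1bend}). We work from top to bottom and put the $i$-th vertex at height $K^i$, where $K$ depends only on the slopes. Each vertex hangs from its last successor. The only geometric invariant is that the vertices whose edges cross a given level are far apart compared with the height of that level. Their edges then run in disjoint vertical strips, which gives planarity. Linear time is immediate, since each coordinate is computed once. In Section~\ref{sec:2bend} we also derive the $2$-bend theorem of~\cite{BDDLM}.

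Several ingredients come from earlier work. The two shapes that we use for edges are those of~\cite{ABLM,BDDLM}. A spanning tree of edges without horizontal segments appears in the implementation in~\cite{BDDLM}, where it serves to recover the coordinates after all stretches are known. The first step of Lemma~\ref{le:active} is a form of Gronemann's observation~\cite{Gro} that the undrawn edges at a vertex stay consecutive. Chaplick et al.~\cite{CCC} take the heights in their L-drawings from a bitonic ordering, and shrinking subtrees to keep them apart is a familiar device (see, e.g.,~\cite{DSW}). What we add is that geometric heights let this tree determine the whole drawing in advance.

\section{Preliminaries}\label{sec:prelim}

A drawing of a digraph is \emph{upward} if the $y$-coordinate never decreases along an edge; as in~\cite{BDDLM}, horizontal segments are allowed. It is a \emph{$k$-bend} drawing if each edge is a polyline of at most $k+1$ segments. The \emph{slope} of a line is its angle $\alpha\in[0,\pi)$ with the $x$-axis. For $\alpha\neq0$ we call $\cot\alpha$ the \emph{run} of the line; it is the change in $x$ per unit of height. Running times refer to the real RAM, with the slopes given in sorted order by their runs.

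A \emph{planar $st$-graph} is a simple acyclic digraph with exactly one source $s$ and one sink $t\neq s$, embedded in the plane with $s$ and $t$ on the outer face. The definition in~\cite{BDDLM} also demands the edge $(s,t)$, which we assume only in Section~\ref{sec:2bend}. We use two textbook facts~\cite[Chapter~4]{DETT}. First, the incoming edges of a vertex are consecutive around it, and so are the outgoing ones. Each group thus has a left-to-right order, which at $s$ and $t$ starts and ends at the outer face. Second, each face is bounded by two directed paths with common ends, one having the face on its left and the other on its right. For the outer face the ends are $s$ and $t$.

An \emph{$st$-ordering} is a topological order $v_1=s,v_2,\dots,v_n=t$; the words \emph{later} and \emph{last}, applied to successors, refer to it. It is \emph{bitonic} if the indices of the successors of each vertex, read from left to right, first increase and then decrease, where either phase may be empty. In particular, no successor lies between two later ones. A \emph{bitonic $st$-graph} is a planar $st$-graph that has such an ordering; one can then be found in $O(n)$ time~\cite{Gro}.

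Given an $st$-ordering, let $E_i$ be the set of edges from $\{v_1,\dots,v_i\}$ to $\{v_{i+1},\dots,v_n\}$. The following sweep is standard, and we prove it for completeness.

\begin{lemma}\label{le:sweep}
The sets $E_1,\dots,E_n$ can be arranged as lists so that $E_1$ lists the edges leaving $s$ from left to right and, for each $i\ge2$,
\[
E_{i-1}=L\,I\,R \qquad\text{and}\qquad E_i=L\,O\,R ,
\]
where $I$ and $O$ list the incoming and the outgoing edges of $v_i$ from left to right, and $L$ and $R$ are possibly empty lists.
\end{lemma}
\begin{proof}
For $i<n$ we maintain that the face to the right of each edge of $E_i$ is the face to the left of the next one, and that the final edge has the outer face on its right. This holds for $E_1$. Let $e$ and $e'$ be consecutive in $I$, and let $f$ be the inner face between them. The edge following $e$ in $E_{i-1}$ exists and has $f$ on its left, as does $e'$. The edges with $f$ on their left form a directed path, which contains at most one edge of $E_{i-1}$. So $e'$ follows $e$. Hence $I$ is a contiguous part of $E_{i-1}$, and we replace it by $O$. For $i<n$ this preserves the property, because $I$ and $O$ have the same face on their left and the same face on their right. \qed
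\end{proof}

\section{$1$-bend Upward Planar Drawings}\label{sec:1bend}

Let $\Ss$ be a set of $\Delta\ge2$ slopes, one of them horizontal. Let $G$ be a planar $st$-graph with all degrees at most $\Delta$ and with a bitonic $st$-ordering $v_1,\dots,v_n$. Denote the runs of the non-horizontal slopes by $c_1<\dots<c_{\Delta-1}$. Fix $C,\delta>0$ such that all $|c_j|\le C$ and all $c_{j+1}-c_j\ge\delta$, and put
\[
K=2+\frac{4C}{\delta},\qquad h_i=K^i .
\]
We define a drawing $\Gamma$ of $G$.

\smallskip\noindent{\bf Edge types.}
The edge from a vertex $u\neq t$ to its last successor is a \emph{tree edge}, and $u$ is a \emph{child} of that successor. All other edges are \emph{side edges}. Only $t$ can have $\Delta$ incoming edges, and only $s$ can have $\Delta$ outgoing edges. For these cases we add two rules.
\begin{description}
\item[(T)] If $t$ has $\Delta$ incoming edges, the leftmost one, $(r,t)$, is made a side edge, so that $r$ is not a child of any vertex.
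\item[(S)] If $s$ has $\Delta$ outgoing edges, then $(s,v_2)$ is a side edge, and we call it \emph{flat}.
\end{description}
Each vertex now has at most $\Delta-1$ non-flat outgoing edges and at most $\Delta-1$ incoming tree edges. We can therefore choose runs from $\{c_1,\dots,c_{\Delta-1}\}$ as follows. Each non-flat edge $e$ gets a run $a(e)$, strictly increasing from left to right among the edges with the same tail. Each tree edge $e$ also gets a run $b(e)$, strictly decreasing from left to right among the tree edges with the same head. Any such choice will do.

\smallskip\noindent{\bf Vertices.}
Set $y(v_i)=h_i$, except that $y(s)=h_2$ under rule (S). Every tree edge $(u,v_i)$ then satisfies $0<y(u)\le h_{i-1}$. Set $x(t)=0$ and, under rule (T), $x(r)=-3Ch_n$. Each remaining vertex $u$ is the tail of exactly one tree edge $e=(u,v_i)$. Taking these vertices in reverse order, we set
\begin{equation}\label{eq:x}
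x(u)=x(v_i)-b(e)\,\bigl(h_i-h_{i-1}\bigr)-a(e)\,\bigl(h_{i-1}-y(u)\bigr).
\end{equation}

\smallskip\noindent{\bf Edges.}
The flat edge is a horizontal segment. Every other edge $e=(u,v_i)$ starts upward from $u$ with run $a(e)$. A side edge climbs to height $h_i$ and then goes horizontally to $v_i$. A tree edge climbs to height $h_{i-1}$, a segment that may have length zero, and continues with run $b(e)$; by~\eqref{eq:x} it arrives at $v_i$.

\smallskip
By construction, $\Gamma$ is an upward $1$-bend drawing with slopes in $\Ss$. It remains to show that it is planar. For $i<n$, let $A_i$ list the distinct tails of the edges of $E_i$ in order of first appearance. Let $A_n=(r,t)$ under rule (T), and $A_n=(t)$ otherwise. Note that $v_i\in A_i$ for all $i$. The next lemma is the only place where bitonicity is used.

\begin{lemma}\label{le:active}
Let $2\le i\le n$.
\begin{enumerate}
\item[(a)] $A_{i-1}$ arises from $A_i$ by replacing $v_i$ with its children (possibly none), in the left-to-right order of their tree edges.
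\item[(b)] If $e=(u,v_i)$ is a side edge, then either $u$ immediately precedes $v_i$ in $A_i$ and $e$ is the rightmost edge of $u$ in $E_{i-1}$, or $u$ immediately follows $v_i$ in $A_i$ and $e$ is the leftmost edge of $u$ in $E_{i-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $i=n$ both claims follow from the definitions, since $E_{n-1}$ lists the edges entering $t$. For $i<n$ write $E_{i-1}=LIR$ and $E_i=LOR$ as in Lemma~\ref{le:sweep}. By that lemma, the edges leaving a vertex appear in every list in their left-to-right order.

We first show by induction that, in each list, edges with a common tail are consecutive. This is clear for $E_1$; assume it for $E_{i-1}$. If some $u$ were a tail in both $L$ and $R$, then $I$ would consist of the edge $(u,v_i)$. So $v_i$ would lie between two later successors of $u$, contrary to bitonicity. Hence $L$ and $R$ share no tail, and the claim holds for $E_i$.

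Now $A_i$ consists of the tails of $L$, then $v_i$, then the tails of $R$. A tail of $I$ is a child of $v_i$ exactly when it has no later successor, that is, no edge in $L$ or $R$. So $A_{i-1}$ consists of the tails of $L$, then the children of $v_i$, then the tails of $R$, which is (a). If $(u,v_i)$ is a side edge, then $u$ has an edge in $L$ or $R$, say in $L$. Its edges in $E_{i-1}$ are consecutive and just one of them is in $I$. They therefore form a suffix of $L$ followed by $(u,v_i)$, which is the first alternative of (b). The case of $R$ gives the second. \qed
\end{proof}

\begin{lemma}\label{le:gap}
If $u$ precedes $u'$ in $A_i$, then $x(u')-x(u)>2Ch_i$.
\end{lemma}
\begin{proof}
We use downward induction on $i$. For $i=n$ the claim holds by the choice of $x(r)$. Assume it for some $i\ge 2$, and let $u$ precede $u'$ in $A_{i-1}$. By~\eqref{eq:x}, each child of $v_i$ is at horizontal distance at most $Ch_i$ from $v_i$. So if at most one of $u,u'$ is a child of $v_i$, then Lemma~\ref{le:active}(a) and the hypothesis give
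\[
x(u')-x(u)>2Ch_i-Ch_i\ge 2Ch_{i-1}.
\]
If both are children of $v_i$, with tree edges $e$ and $e'$, then $e$ is to the left of $e'$ and $b(e)-b(e')\ge\delta$. Now~\eqref{eq:x} and the choice of $K$ give
\[
x(u')-x(u)\ge\delta\,(h_i-h_{i-1})-2Ch_{i-1}=(\delta+2C)\,h_{i-1}>2Ch_{i-1}.
\]
This completes the induction. \qed
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.85cm,y=0.85cm]
\foreach \m in {0,4,8} {\fill[black!8] (\m-1.6,0.5) rectangle (\m+1.6,2.2);}
\draw[dashed] (-2,0.5) -- (10,0.5) node[right] {$h_{i-1}$};
\draw[dashed] (-2,2.2) -- (10,2.2) node[right] {$h_i$};
\draw[thick] (0,0) -- (-1.3,2.6);
\draw[thick] (0,0) -- (0,2.6);
\draw[thick] (0,0) -- (1.1,2.2) -- (4,2.2);
\draw[thick] (8,0.2) -- (7,2.2) -- (4,2.2);
\draw[thick] (8,0.2) -- (8,2.6);
\draw[thick] (3.15,0.1) -- (3.15,0.5) -- (4,2.2);
\draw[thick] (4.65,0.1) -- (4.85,0.5) -- (4,2.2);
\fill (0,0) circle (2pt) node[below] {$u$};
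\fill (8,0.2) circle (2pt) node[below] {$u'$};
\fill (3.15,0.1) circle (2pt);
\fill (4.65,0.1) circle (2pt);
\fill (4,2.2) circle (2pt) node[above] {$v_i$};
\node at (3.9,-0.35) {children of $v_i$};
\end{tikzpicture}
\caption{One layer of $\Gamma$ (not to scale), with the strips of three consecutive vertices $u,v_i,u'$ of $A_i$. Only the horizontal segments of side edges leave the strips.}
\label{fi:layer}
\end{figure}

\begin{lemma}\label{le:planar}
The drawing $\Gamma$ is planar.
\end{lemma}
\begin{proof}
The line $y=y(s)$ meets $\Gamma$ only in $s$ or, under rule (S), only in the flat edge. The ends of that edge are distinct points by Lemma~\ref{le:gap}, as both belong to $A_2$, and other edges touch it only at their tails.

The rest of $\Gamma$ is covered by the \emph{layers} $h_{i-1}<y\le h_i$ with $h_{i-1}\ge y(s)$. Fix one of them; see Fig.~\ref{fi:layer}. Its only vertex is $v_i$. The edges leaving $v_i$ meet it only in $v_i$, and the other edges that meet it are those of $E_{i-1}$. Each $e\in E_{i-1}$ traverses the layer along one non-horizontal segment, which we call its \emph{piece}. A side edge entering $v_i$ has, in addition, its horizontal segment at height $h_i$.

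Let the \emph{owner} of the piece of $e$ be $v_i$ if $e$ is a tree edge entering $v_i$, and the tail of $e$ otherwise. By Lemma~\ref{le:active}(a), all owners belong to $A_i$. A piece lies on a ray from its owner whose run is at most $C$ in absolute value, and both piece and owner lie between heights $0$ and $h_i$. So the pieces owned by $u$ lie in the vertical strip $|x-x(u)|\le Ch_i$. By Lemma~\ref{le:gap}, these strips are pairwise disjoint and appear from left to right in the order of $A_i$.

The pieces owned by $v_i$ lie on distinct downward rays from $v_i$, so they meet only in $v_i$. The pieces owned by $u\ne v_i$ lie on distinct upward rays from $u$, which is below the layer. They are thus disjoint, and by the choice of $a$ they appear in the left-to-right order of their edges at $u$.

Finally, let $(u,v_i)$ be a side edge. By Lemma~\ref{le:active}(b), the strip of $u$ is next to that of $v_i$, and the piece of $(u,v_i)$ is the one nearest to $v_i$ within the strip of $u$. Hence the horizontal segment from this piece to $v_i$ meets other pieces only in $v_i$. As $v_i$ has at most one neighbor in $A_i$ on each side, at most one such segment arrives from the left and at most one from the right. So they, too, meet only in $v_i$. \qed
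\end{proof}

We obtain the main theorem of Bekos et al.~\cite[Theorem~1]{BDDLM}.

\begin{theorem}\label{thm:main}
Let $G$ be a bitonic $st$-graph with $n$ vertices and maximum degree $\Delta\ge2$. For every set $\Ss$ of $\Delta$ slopes, one of which is horizontal, a $1$-bend upward planar drawing of $G$ with all slopes in $\Ss$ exists and can be computed in $O(n)$ time.
\end{theorem}
\begin{proof}
The drawing $\Gamma$ has these properties by construction and Lemma~\ref{le:planar}. A bitonic $st$-ordering is found in $O(n)$ time~\cite{Gro}, and $C$, $\delta$, and $h_1,\dots,h_n$ take $O(\Delta+n)=O(n)$ time. One scan of the adjacency lists gives the edge types and the runs. Each vertex and each bend then costs a constant number of arithmetic operations. \qed
\end{proof}

The consequences drawn in~\cite{BDDLM} follow as before. In particular, evenly spaced slopes give angular resolution at least $\pi/\Delta$. The explicit coordinates also bound the precision needed. For the runs $c_j=j$ we may take $K=4\Delta-2$, and then all vertices and bends have integer coordinates of $O(n\log\Delta)$ bits.

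\section{$2$-bend Upward Planar Drawings}\label{sec:2bend}

We use the following result of Gronemann~\cite{Gro}: a planar $st$-graph with $n\ge3$ vertices, with or without the edge $(s,t)$, can be made bitonic in $O(n)$ time by subdividing at most $n-3$ of its edges once each. As in~\cite{BDDLM}, we draw the subdivision so that the upper half of each subdivided edge is straight. Here this is just a choice of the runs $a(e)$. The result is Theorem~3 of~\cite{BDDLM}.

\begin{theorem}\label{thm:2bend}
Let $G$ be a planar $st$-graph that contains the edge $(s,t)$ and has $n$ vertices and maximum degree $\Delta\ge2$. For every set $\Ss$ of $\Delta$ slopes, one of which is horizontal, a $2$-bend upward planar drawing of $G$ with all slopes in $\Ss$ and at most $4n-9$ bends can be computed in $O(n)$ time.
\end{theorem}
\begin{proof}
Let $G$ have $m$ edges. Since $n\ge3$, deleting $(s,t)$ leaves a planar $st$-graph. Subdivide $k\le n-3$ of its edges to get a bitonic $st$-graph $H$. All degrees in $H$ are at most $\Delta$, and those of $s$ and $t$ are at most $\Delta-1$. So the construction of Section~\ref{sec:1bend} applies to $H$ with neither (S) nor (T). If $e$ is the only edge leaving its tail, then it is a tree edge and $a(e)$ is unconstrained. We choose $a(e)=b(e)$, which makes $e$ straight.

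This applies to the upper half of every subdivided edge. Regarding subdivision vertices as bends, a subdivided edge thus has at most two bends, and every other edge has at most one. It also applies at the second-to-last vertex of any $st$-ordering of $G$, whose only successor in $G$ is $t$; this saves one more bend. So far there are at most $(m-1)+k-1$ bends.

The drawing has only $s$ at its lowest height and only $t$ at its greatest height. We add $(s,t)$ with two bends: horizontally to the left from $s$, then upward with run $c_1$, far enough left to miss the drawing, and then horizontally to $t$. The total is at most $m+k\le(3n-6)+(n-3)=4n-9$ bends. Every step takes linear time. \qed
\end{proof}

\section{Open Problems}

(i)~Our drawings have exponential height. Does some set of $\Delta$ slopes allow $1$-bend upward planar grid drawings of all bitonic $st$-graphs of maximum degree $\Delta$ in polynomial area? For undirected graphs, polynomial area is achieved in~\cite{BKKP} with more slopes.
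(ii)~Bekos et al.~\cite{BDDLM} ask whether one bend per edge and $\Delta$ slopes suffice for all planar $st$-graphs. Our argument does not settle this. Without bitonicity, a vertex may have to lie between two edges that leave one of its predecessors, and the strips of the two vertices can no longer be kept apart.

\end{document}
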